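# A short proof of the 2-approximation for feedback vertex set in locally semicomplete digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modak recently gave a randomized 2-approximation for weighted feedback vertex set in locally semicomplete digraphs, with failure probability $\delta$ and running time $O(n^{18}\log(2n/\delta))$. The proof uses the classification of these digraphs, a pancyclicity theorem, and the known 2-approximation for tournaments. We give a short proof from the definitions that includes the tournament case and lowers the exponent from 18 to 10. The key fact is that deleting the in-neighbourhood of any one vertex from a connected locally semicomplete digraph leaves only semicomplete strong components.

## 1. Introduction

Digraphs are finite and loopless, and may contain 2-cycles. All cycles are directed. We write $x\to y$ for an arc, and $N^-(v)$ and $N^+(v)$ for the in- and out-neighbourhood of $v$. Two vertices are *adjacent* if at least one arc joins them. A digraph is *connected* if its underlying undirected graph is connected. A vertex set is *strong* if it induces a strongly connected digraph.

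A digraph or vertex set is *semicomplete* if every two distinct vertices in it are adjacent. A digraph is *locally semicomplete* if $N^-(v)$ and $N^+(v)$ are semicomplete for every vertex $v$.

A *feedback vertex set* (FVS) of $D$ is a vertex set that meets every cycle. Given weights $w:V(D)\to\mathbb R_{\ge0}$, let $\mathrm{OPT}(D,w)$ be the minimum weight of an FVS. Arithmetic operations and comparisons on weights have unit cost.

**Theorem 1.** *There is a randomized algorithm that takes a locally semicomplete digraph $D$ on $n\ge1$ vertices, weights $w:V(D)\to\mathbb R_{\ge0}$, and $\delta\in(0,1)$, and always outputs an FVS $X$ of $D$. It runs in time $O(n^{10}\log(2n/\delta))$, and*
$$\Pr[\,w(X)\le 2\,\mathrm{OPT}(D,w)\,]\ge 1-\delta .$$

### Previous results

Lokshtanov, Misra, Mukherjee, Panolan, Philip and Saurabh [4] gave a randomized 2-approximation for tournaments that runs in time $O(n^{17})$. Using it as a black box, Modak [5] proved Theorem 1 with exponent 18. This is the main theorem of [5]. (The second theorem of [5], on quasi-transitive digraphs, is not considered here.)

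Modak's proof takes four structural results from Bang-Jensen, Guo, Gutin and Volkmann [2]:

- the classification of locally semicomplete digraphs, with an algorithm for round decompositions;
- the structure of the digraphs that are not strong;
- a bound on the independence number in the non-round-decomposable case;
- vertex pancyclicity in that case.

The round-decomposable case is then solved by a composition lemma and an exact algorithm for round local tournaments. A vertex cover step reduces the non-round-decomposable case to the other cases.

More recently, Modak and Saurabh [6] gave a deterministic polynomial-time 2-approximation for tournaments with rational weights. Their extension to locally semicomplete digraphs uses the reductions of [5].

### What is new

1. **A direct reduction to semicomplete digraphs** (Section 2). One elementary lemma replaces all of the structure theory and the case analysis. This section does the work of the whole proof in [5].
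2. **A shorter and faster algorithm for semicomplete digraphs** (Section 3). It removes the dependence on the black box, and it runs in time $O(n^9)$ rather than $O(n^{17})$.

The proof of Theorem 1 invokes none of the cited results, but it borrows several ideas. Step (a) of Lemma 2 is the classical propagation argument for locally semicomplete digraphs, which goes back to Bang-Jensen [1]. Modak [5] considers a source of an optimal acyclic subgraph in the special case of round local tournaments, and we apply that idea to the whole digraph.

Section 3 follows the plan of [4]: either delete many vertices, or split at a random balanced pivot using the weight-subtraction step of Bar-Yehuda and Even [3]. Our change is to use a single set for both purposes. We either delete all the balanced vertices, or sample one of them in proportion to its weight. The lemma of [4] on deleting the lightest vertices and reweighting the rest is then unnecessary.

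### Conventions

A run of an algorithm *succeeds* if its output has weight at most twice the optimum of its input. All runs use fresh randomness. We repeatedly use the following fact. If $X^*$ is an FVS of $D$ and $U\subseteq V(D)$, then $X^*\cap U$ is an FVS of $D[U]$. Hence $\mathrm{OPT}(D[U],w)\le w(X^*\cap U)$ for every weight function $w$.

## 2. Deleting one in-neighbourhood

**Lemma 2.** *Let $D$ be a connected locally semicomplete digraph, and let $v$ be any vertex. Then every strong component of $D-N^-(v)$ is semicomplete.*

*Proof.* Let $C\subseteq V(D)$ be strong and not semicomplete. We show that every vertex of $D$ has an in-neighbour in $C$. In particular $C$ meets $N^-(v)$, which proves the lemma.

Let $W$ be the set of vertices adjacent to some vertex of $C$. Since $C$ is strong and $|C|\ge2$, every vertex of $C$ has an in-neighbour in $C$. In particular $C\subseteq W$.

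(a) *Every $x\in W$ has both an in-neighbour and an out-neighbour in $C$.* Suppose that $x$ has no in-neighbour in $C$. Then $x\notin C$, and $x\to c$ for some $c\in C$. If $c'\in C$ and $c'\to c$, then $x$ and $c'$ both lie in $N^-(c)$. They are therefore adjacent, so $x\to c'$. Every vertex of $C$ has a path to $c$ inside $C$, so repeating this step gives $C\subseteq N^+(x)$. Then $C$ is semicomplete, a contradiction. Reversing all arcs gives the statement for out-neighbours.

(b) *$W=V(D)$.* As $D$ is connected, it suffices to show that every vertex $y$ adjacent to some $x\in W$ lies in $W$. By symmetry, assume $x\to y$. By (a), $x\to c$ for some $c\in C$. Both $y$ and $c$ lie in $N^+(x)$, so they are equal or adjacent. In either case $y\in W$. ∎

The other ingredient is proved in Section 3.

**Proposition 3.** *There is a randomized algorithm $\mathcal A$ that, given a semicomplete digraph on $n$ vertices with nonnegative weights, runs in time $O(n^9)$, always outputs an FVS, and succeeds with probability at least $1/2$.*

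*Proof of Theorem 1.* Put $k=\lceil\log_2(n/\delta)\rceil$. For a semicomplete set $C$, let $F(C)$ be the lightest output of $k$ independent runs of $\mathcal A(D[C],w)$.

For each connected component $K$ of $D$ and each vertex $v$ of $K$, compute
$$X_v=N^-(v)\ \cup\ \bigcup_{C}F(C),$$
where $C$ ranges over the strong components of $K-N^-(v)$. These are semicomplete by Lemma 2. Keep the lightest $X_v$ for each $K$, and output the union of the kept sets.

*Feasibility.* A cycle of $K$ either meets $N^-(v)$ or lies inside one of the sets $C$. So each $X_v$ is an FVS of $K$, and the output is an FVS of $D$.

*Weight.* For each $K$, fix an optimal FVS $X^*$ of $K$ with $X^*\ne V(K)$. One exists because weights are nonnegative and a single vertex is acyclic. The acyclic digraph $K-X^*$ has a source $s$, so $N^-(s)\subseteq X^*$. If each set $F(C)$ used in $X_s$ has weight at most $2\,\mathrm{OPT}(D[C],w)$, then
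$$w(X_s)\le w(N^-(s))+\sum_C 2\,w(X^*\cap C)\le 2\,w(X^*).\tag{1}$$

The sets $C$ appearing in (1), taken over all $K$, are pairwise disjoint, so there are at most $n$ of them. For each of them, all $k$ runs fail with probability at most $2^{-k}\le\delta/n$. So with probability at least $1-\delta$, inequality (1) holds for every $K$. Summing over $K$ bounds the weight of the output by $2\,\mathrm{OPT}(D,w)$.

*Time.* For each of the $n$ vertices $v$, finding the strong components takes time $O(n^2)$. The runs of $\mathcal A$ for this $v$ take time $O(k\sum_C|C|^9)=O(kn^9)$. The total is $O(kn^{10})$. ∎

## 3. Semicomplete digraphs: proof of Proposition 3

Let $H$ be semicomplete, with vertex set $V$ of size $n\ge1$. Each vertex $p$ partitions $V\setminus\{p\}$ into
$$L_p=N^-(p)\setminus N^+(p),\qquad R_p=N^+(p)\setminus N^-(p),\qquad B_p=N^-(p)\cap N^+(p).$$
Define the set of *balanced* vertices by
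$$S=\{p\in V:\ |L_p|\le 4n/5\ \text{ and }\ |R_p|\le 4n/5\}.$$

We claim that $|V\setminus S|\le 4n/5$. Suppose that $m\ge1$ vertices $p$ satisfy $|L_p|>4n/5$. Each has out-degree $n-1-|L_p|<n/5-1$, and together they span at least $m(m-1)/2$ arcs. Hence $(m-1)/2<n/5-1$, so $m<2n/5$. By symmetry, fewer than $2n/5$ vertices satisfy $|R_p|>4n/5$, and the claim follows.

**Algorithm $\mathcal A(H,w)$.** If $H$ has no vertices, return $\emptyset$. Otherwise return the lightest of the following candidates.

- *Deletion candidate.* This is $S\cup\mathcal A(H-S,w)$.
- *Pivot candidates.* If $w(S)>0$, generate six independent candidates as follows.
  1. Choose $p\in S$ with probability $w(p)/w(S)$.
  2. Set $u:=w$. For each arc $x\to y$ with $x\in R_p$ and $y\in L_p$ in turn, subtract $\varepsilon_{xy}=\min\{u(x),u(y)\}$ from both $u(x)$ and $u(y)$. Then let $Z=\{x\in V:u(x)=0\}$.
  3. The candidate is $X=B_p\cup Z\cup\mathcal A(H[L_p],u)\cup\mathcal A(H[R_p],u)$.

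Every recursive call has nonnegative weights and at most $4n/5$ vertices. We prove the three assertions of the proposition by induction on $n$. The empty digraph is the trivial base case.

**Feasibility.** The deletion candidate is an FVS by induction. Now let $X$ be a pivot candidate. After step 2, every arc from $R_p$ to $L_p$ has an end in $Z$. So in $H-X$, every arc between two of the parts $L_p,\{p\},R_p$ goes forward in this order. A cycle of $H-X$ would therefore lie inside $L_p$ or inside $R_p$, and the two recursive outputs rule this out.

**Success probability.** Fix an optimal FVS $X^*$ of $(H,w)$.

*Case 1: $w(S)\le 2w(X^*\cap S)$.* With probability at least $1/2$, the call on $H-S$ succeeds. The deletion candidate then has weight at most
$$2w(X^*\cap S)+2w(X^*\setminus S)=2w(X^*).$$

*Case 2: $w(S)>2w(X^*\cap S)$.* Call a pivot candidate *good* if $p\notin X^*$ and both of its recursive calls succeed. Here $\Pr[p\notin X^*]>1/2$. Given $p$, the two calls are independent, and each succeeds with probability at least $1/2$. So each pivot candidate is good with probability at least $1/8$. At least one of the six is good with probability at least $1-(7/8)^6>1/2$.

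Let $X$ be a good candidate, and let $t=\sum\varepsilon_{xy}$. Each arc $x\to y$ treated in step 2 lies on the cycle $p\to x\to y\to p$. Since $p\notin X^*$, the set $X^*$ contains $x$ or $y$. Thus step 2 removes weight $2t$ in total, of which at least $t$ is removed from $X^*$. This gives
$$w(X)\le u(X)+2t\qquad\text{and}\qquad u(X^*)+t\le w(X^*).\tag{2}$$
Each vertex of $B_p$ forms a 2-cycle with $p$, so $B_p\subseteq X^*$. Since $u(Z)=0$ and both calls succeed,
$$u(X)\le u(B_p)+2u(X^*\cap L_p)+2u(X^*\cap R_p)\le 2u(X^*).$$
By (2), $w(X)\le 2u(X^*)+2t\le 2w(X^*)$.

**Time.** The work outside recursive calls on nonempty digraphs is at most $cn^2$, for some constant $c$. There are at most 13 recursive calls, each on at most $4n/5$ vertices. For each pivot candidate, one of its two calls has at most $n/2$ vertices. Since
$$7\,(4/5)^9+6\,(1/2)^9<0.96,$$
induction bounds the running time by $cn^2+0.96\cdot25c\,n^9\le 25c\,n^9$. ∎

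This completes the proof of Theorem 1.

## 4. Remarks

**Fair coins suffice.** Step 1 does not need exact sampling. Split $[0,1)$ into half-open intervals of lengths $w(p)/w(S)$, one for each $p\in S$. Let $M$ be the least power of two with $M\ge18n$. Choose $j\in\{0,\dots,M-1\}$ uniformly, and take the vertex whose interval contains $j/M$.

Each vertex's probability changes by at most $1/M$. So in Case 2 we still have $\Pr[p\notin X^*]\ge 1/2-1/18=4/9$. A candidate is then good with probability at least $1/9$, and $1-(8/9)^6>1/2$. Thus Theorem 1 holds using only fair coins, with the same worst-case running time.

**The reduction loses nothing.** Inequality (1) remains true with any $\rho\ge1$ in place of 2, and the reduction itself is deterministic. Hence any $\rho$-approximation for semicomplete digraphs, exact algorithms included, yields a $\rho$-approximation for locally semicomplete digraphs with polynomial overhead. In particular, Section 2 can replace the reduction of [5] in the deterministic result of [6] for locally semicomplete digraphs.

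## References

1. J. Bang-Jensen. Locally semicomplete digraphs: a generalization of tournaments. *Journal of Graph Theory* 14(3):371–390, 1990.
2. J. Bang-Jensen, Y. Guo, G. Gutin and L. Volkmann. A classification of locally semicomplete digraphs. *Discrete Mathematics* 167/168:101–114, 1997.
3. R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *Journal of Algorithms* 2(2):198–203, 1981.
4. D. Lokshtanov, P. Misra, J. Mukherjee, F. Panolan, G. Philip and S. Saurabh. 2-approximating feedback vertex set in tournaments. *ACM Transactions on Algorithms* 17(2):11:1–11:14, 2021. Preliminary version: arXiv:1809.08437.
5. S. Modak. A 2-approximation for directed feedback vertex set in locally semicomplete and quasi-transitive digraphs. arXiv:2609.19129, September 2026.
6. S. Modak and S. Saurabh. A deterministic 2-approximation for feedback vertex set in tournaments. arXiv:2612.13172, December 2026.
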